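\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
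\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\newcommand{\Reg}[1]{\textup{(Reg-$b$-$#1$)}}
\newcommand{\Ker}{\textup{(Bes-$K$)}}
\newcommand{\Int}{\textup{(Int-$K$)}}
\newcommand{\Stab}{\textup{(Stab)}}

\title{Higher order regularity of nonlinear Fokker--Planck flows with rough drifts, and propagation of chaos to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(t,\mu)$ solve a nonlinear Fokker--Planck PDE on the torus. We show that if the drift and a functional $\Phi$ have $k$ bounded linear functional derivatives, then so does $\mu\mapsto\Phi(m(t,\mu))$. No spatial regularity is needed, and the drift may contain a convolution with any kernel in $B^{-\alpha}_{\infty,\infty}$, $\alpha<1$. The estimate fails for $\alpha=1$. The derivatives decay exponentially in time exactly when there is a globally attracting, linearly stable equilibrium. For kernels in $L^p$, $p>\max(d,2)$, we deduce an expansion of the weak error of the $N$-particle system up to $O(N^{-k})$ from $2k$ derivatives, the least possible number. The expansion is uniform in time under the same stability condition, and this condition is necessary even for a uniform rate $1/N$.

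\begin{center}\textbf{R\'esum\'e}\end{center}
Nous montrons que le flot d'une EDP de Fokker--Planck non lin\'eaire est aussi r\'egulier en la mesure que sa d\'erive, sans hypoth\`ese de r\'egularit\'e en espace. Nous en d\'eduisons un d\'eveloppement de l'erreur faible \`a tout ordre, et caract\'erisons les cas o\`u il est uniforme en temps.
\end{abstract}

\section{Introduction}

Write $\cP$ for the space of probability measures on $\bT^d=\bR^d/\mathbb Z^d$, with the topology of weak convergence. This article concerns the nonlinear Fokker--Planck PDE
\begin{equation}\label{eq:FP}
\partial_t m+\Div\big(v(m)\,m\big)-\Delta m=0,\qquad m(0,\mu)=\mu,\qquad v(m):=b(\cdot,m)+K*m,
\end{equation}
where $b:\bT^d\times\cP\to\bR^d$ is bounded and $K$ is an $\bR^d$-valued distribution. Given $\Phi:\cP\to\bR$, we study the dependence on $\mu$ of
\[
\cU(t,\mu):=\Phi(m(t,\mu)).
\]
For $K=0$, Tse \cite{Tse} proved that $\cU$ has a bounded linear functional derivative of order $k$ and gave a formula for it. He assumes that $b$, $\Phi$ and their first $k$ derivatives in measure have $k+2$ bounded derivatives in space, together with Lipschitz and duality bounds. We remove these conditions, allow singular kernels, and determine when the derivatives decay exponentially in time.

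Let $\|\cdot\|$ be the total variation norm and $\cM_0$ the space of signed measures of mass zero.

\begin{definition}\label{def:B}
A function $F:\cP\to\bR$ belongs to $\cB^k$ if there are bounded Borel functions $F_j:\cP\times(\bT^d)^j\to\bR$, $0\le j\le k$, with $F_0=F$ and the following property. For all $q_1,\dots,q_k\in\cM_0$, the quantities
\[
D^jF(m)(q_1,\dots,q_j):=\int F_j(m,y)\,q_1(dy_1)\cdots q_j(dy_j)
\]
are continuous in $m$ for $\|\cdot\|$, and for $1\le j\le k$ and $m,m'\in\cP$,
\begin{equation}\label{eq:def}
\big(D^{j-1}F(m')-D^{j-1}F(m)\big)(q_1,\dots,q_{j-1})=\int_0^1D^jF\big(m+s(m'-m)\big)(q_1,\dots,q_{j-1},m'-m)\,ds .
\end{equation}
Let $[F]_j$ be the supremum of $|D^jF(m)(q_1,\dots,q_j)|$ over $m\in\cP$ and $\|q_i\|\le1$, and let $|F|_{\cB^k}:=\sum_{j=1}^k[F]_j$.
\end{definition}

The linear functional derivative, normalised to have $m$-mean zero in each variable, is then
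\[
\frac{\delta^jF}{\delta m^j}(m,y_1,\dots,y_j):=D^jF(m)(\delta_{y_1}-m,\dots,\delta_{y_j}-m).
\]
It is bounded by $2^j[F]_j$ and need not be continuous in $y$.

The assumptions are listed in Section \ref{sec:ass}. In short, \Reg{k} says that $b(x,\cdot)\in\cB^k$ uniformly in $x$, and \Ker{} says that $K\in B^{-\alpha}_{\infty,\infty}$ for some $\alpha<1$. We write $\Pi(I)$ for the set of partitions of a finite set $I$, and $\Pi_k:=\Pi(\{1,\dots,k\})$.

\begin{theorem}[Main result]\label{thm:main}
Let $k\ge1$. Assume \Reg{k} and \Ker, and let $\Phi\in\cB^k$. Then $\cU(t,\cdot)\in\cB^k$ for all $t\ge0$, and
\begin{equation}\label{eq:formula}
\frac{\delta^k\cU}{\delta m^k}(t,\mu)(z_1,\dots,z_k)=\sum_{\pi\in\Pi_k}D^{|\pi|}\Phi\big(m(t,\mu)\big)\big((m^I_t)_{I\in\pi}\big),
\end{equation}
where the $m^I$ solve the linear equations \eqref{eq:mI} with $q_i=\delta_{z_i}-\mu$. For $t>0$ this derivative is continuous on $\cP\times(\bT^d)^k$. Moreover,
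\begin{equation}\label{eq:bound}
\sup_{t\le T}|\cU(t,\cdot)|_{\cB^k}\le C\,|\Phi|_{\cB^k},
\end{equation}
where $C$ depends only on $d,k,T,\alpha$ and the bounds in the two assumptions.
\end{theorem}

The hypotheses of \cite{Tse} imply ours. The number of derivatives cannot be lowered, and \eqref{eq:bound} is false for $\alpha=1$; see Section \ref{sec:ex}.

Let $R_t(\mu):\cM_0\to\cM_0$, $q_1\mapsto m^{\{1\}}_t$, be the linearised flow. Its operator norm is also written $\|\cdot\|$. Consider the following condition.
\begin{itemize}
\item[\Stab] There is $\nu\in\cP$ such that $m(t,\mu)\to\nu$ weakly as $t\to\infty$ for each $\mu\in\cP$, and
\[
\lambda_*:=-\lim_{t\to\infty}t^{-1}\log\|R_t(\nu)\|>0 .
\]
\end{itemize}
No rate and no uniformity in $\mu$ is required in the first part. By Lemma \ref{lem:flow}, it forces $\nu$ to be stationary. Hence $R_t(\nu)$ is a semigroup and the limit $\lambda_*$ exists.

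\begin{theorem}\label{thm:long}
Let $k\ge1$ and assume \Reg{k} and \Ker. Then \Stab{} holds if and only if there are $C,\lambda>0$ such that
\begin{equation}\label{eq:decay}
|\cU(t,\cdot)|_{\cB^k}\le Ce^{-\lambda t}|\Phi|_{\cB^k}\qquad\text{for all }t\ge0,\ \Phi\in\cB^k .
\end{equation}
In that case, whatever the value of $k$, one can take any $\lambda\in(0,\lambda_*)$ and no $\lambda>\lambda_*$.
\end{theorem}

\subsection{Consequences for quantitative propagation of chaos}

Suppose that $K\in L^p$ with $p>\max(d,2)$, a condition that we call \Int, and set $K(0)=0$. Consider
\begin{equation}\label{eq:particles}
dX^i_t=\Big(b(X^i_t,\mu^N_t)+\frac1N\sum_{j=1}^NK(X^i_t-X^j_t)\Big)dt+\sqrt2\,dW^i_t,\qquad \mu^N_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t},
\end{equation}
with independent Brownian motions $W^i$ and i.i.d.\ initial positions of law $\mu$. We use the weak solution given by Girsanov's theorem (Section \ref{sec:girs}).

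\begin{theorem}\label{thm:chaos}
Let $k\ge1$ and assume \Reg{2k} and \Int.
\begin{enumerate}[(i)]
\item For each $T$ there is $C$ such that, for all $\Phi\in\cB^{2k}$, $\mu\in\cP$, $t\le T$ and $N\ge1$,
\begin{equation}\label{eq:expansion}
\Big|\bE\,\Phi(\mu^N_t)-\cU(t,\mu)-\sum_{j=1}^{k-1}\frac{C_j(t,\mu,\Phi)}{N^j}\Big|\le\frac{C}{N^k}\,|\Phi|_{\cB^{2k}},
\end{equation}
where the $C_j$ do not depend on $N$ and $|C_j|\le C|\Phi|_{\cB^{2k}}$. For each fixed $n$, the law of $(X^1_t,\dots,X^n_t)$ has an expansion of the same form around $m(t,\mu)^{\otimes n}$, in total variation.
\item Under \Stab, the constants in \textup{(i)} do not depend on $T$.
\item Conversely, suppose that $\sup_{t\ge0}|\bE\,\Phi(\mu^N_t)-\cU(t,\mu)|=O(1/N)$ for each $\mu\in\cP$ and each $\Phi$ of the form $\int f\,dm$ or $(\int f\,dm)^2$ with $f$ continuous. Then \Stab{} holds.
\end{enumerate}
\end{theorem}

\subsection{Method of proof}

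As in \cite{CDLL,Tse}, we linearise \eqref{eq:FP} repeatedly. In \cite{Tse} each linearisation costs one spatial derivative. We estimate all the linearised equations in one weighted total variation norm. Their source terms are divergences of measures, and the heat semigroup absorbs a divergence at the cost of an integrable singularity in time. No backward equation is needed for Theorem \ref{thm:main}.

The usual route to \eqref{eq:expansion} goes through the master equation and uses $\partial_{z_1}\partial_{z_2}\frac{\delta^2\cU}{\delta m^2}$ on the diagonal \cite{CST,DT}. Our assumptions give no control of this quantity. Instead, we use Theorems \ref{thm:main} and \ref{thm:long} to show that $\bE|F(\mu^N_t)|=O(N^{-k})$ whenever $F\in\cB^{2k}$ vanishes to order $2k$ at $m(t,\mu)$. This allows us to replace $b$ and $\Phi$ by Taylor polynomials. The BBGKY hierarchy then reduces to a finite system, which is triangular at leading order.

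\subsection{Comparison with earlier work}

For $k=2$ the hypotheses of \cite{Tse} have been weakened before. Chaudru de Raynal and Frikha \cite{CF} treat H\"older coefficients in finite time. Delarue and Tse \cite{DT} treat drifts that are only bounded in $x$ and functionals with H\"older derivatives. They obtain an (almost) $O(1/N)$ weak error, uniformly in time, from a globally attracting equilibrium with ergodic linearisation. Their paper is the closest to ours, and \Stab{} is a form of their hypothesis. What we add is the arbitrary order, measurable functionals, singular kernels, and the necessity of \Stab. Well-posedness for kernels of negative Besov regularity is known \cite{CJM}; we include a short proof in the form that we need.

The expansion \eqref{eq:expansion} is due to Chassagneux, Szpruch and Tse \cite{CST} for smooth coefficients in finite time. Bernou and Duerinckx \cite{BD} made it uniform in time for smooth pair interactions on $\bR^d$, mainly under a smallness condition. For bounded pair interactions, Hess-Childs and Rowan \cite{HR} expand the marginals in finite time, and Xie \cite{Xie} bounds correlations uniformly in time when the diffusion is large. For small kernels in $L^p(\bR^d)$, $p>\max(d,2)$, Cazacu, Richard and Toma\v sevi\'c \cite{CRT} prove uniform propagation of chaos in Wasserstein distance.

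Section \ref{sec:chaos} borrows several ideas. The centred marginals $E_n$ are the correlation errors of \cite{PPS,PP}. Arnese and Lacker \cite{AL} expand a non-pairwise drift inside the hierarchy and exploit the vanishing of the remainder; they prove sharp entropy bounds for drifts with six Wasserstein and space derivatives. The comparison with independent particles over short times is in the spirit of Jabir \cite{Jabir}. The combination of Khasminskii's lemma with concentration in Hilbert space appears in Hao, Zhang and Zhao \cite{HZZ}. Iterated differences are a standard tool in higher order concentration \cite{BGS}.

We do not treat non-constant diffusion coefficients, the dependence on $n$ of the estimates for marginals, or critical kernels with special structure such as the Biot--Savart kernel.

\subsection{Notations and assumptions}\label{sec:ass}

We write $P_t=e^{t\Delta}$, $\hat t=\min(t,1)$, $\langle f,q\rangle=\int f\,dq$ and, when $\mu$ is fixed, $m_t=m(t,\mu)$. Absolutely continuous measures are identified with their densities. The forms $D^jF(m)$ are symmetric, by Schwarz's theorem on finite dimensional simplices. Being bounded and multilinear, they are jointly continuous in $(m,q_1,\dots,q_j)$ for $\|\cdot\|$. Constants $C,c>0$ may change from line to line. Unless stated otherwise, they depend neither on $N$ nor on the initial conditions.

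\begin{description}
\item[\Reg{k}] For each $x$, the components of $b(x,\cdot)$ lie in $\cB^k$, and the functions of Definition \ref{def:B} can be chosen bounded and Borel jointly in $(x,m,y)$.
\item[\Ker] For some $\alpha\in(0,1)$, $\ \sup_{0<t\le1}t^{\alpha/2}\|P_tK\|_\infty<\infty$. This is the norm of $B^{-\alpha}_{\infty,\infty}$.
\item[\Int] $K\in L^p(\bT^d;\bR^d)$ for some $\max(d,2)<p<\infty$. This implies \Ker{} with $\alpha=d/p$.
\end{description}

\subsection{Examples and counterexamples}\label{sec:ex}

Assumption \Reg{k} holds for many-body interactions with bounded Borel kernels. It also holds for $b(x,m)=g(\int h(x,y)\,m(dy))$ with $h$ bounded Borel and $g\in C^k$. Likewise $\Phi(m)=g(m(A_1),\dots,m(A_n))$ lies in $\cB^k$ for arbitrary Borel sets $A_i$. Kernels with $|K(x)|\le C|x|^{-s}$, $s<1$, satisfy \Ker, and also \Int{} if $d\ge2$.

\begin{example}[Stable kernels of any size]
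Let $b=0$, assume \Ker, and suppose that the Fourier coefficients of $\Div K$ have nonnegative real part. This covers divergence-free kernels and $K=-\nabla W$ with $\widehat W\ge0$, which are treated in \cite{DT} in the non-singular case. Then \Stab{} holds, with $\nu$ the Lebesgue measure.

Indeed, by the proof of Lemma \ref{lem:flow}, $m_t$ and $v(m_t)$ are locally bounded for $t>0$, so $m_t\in C^\gamma$ for all $\gamma<1$. If $m\in C^\gamma$ with $\gamma>\alpha$, then $v(m)m\in C^{\gamma-\alpha}$, and Duhamel's formula gives $m\in C^{\gamma'}$ for $\gamma'<\gamma+1-\alpha$. So $m$ is smooth and positive for $t>0$, and
\[
\frac d{dt}\int m\log m=-\int\frac{|\nabla m|^2}{m}-\int m\,(\Div K*m)\le-\int\frac{|\nabla m|^2}{m}.
\]
The logarithmic Sobolev inequality gives $m_t\to\nu$. Finally, $R_t(\nu)$ multiplies the Fourier mode $n\ne0$ by a number of modulus at most $e^{-4\pi^2|n|^2t}$, so $\lambda_*\ge4\pi^2$.
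\end{example}

\begin{example}[Failure at $\alpha=1$]
Let $b=0$ and $K_n(x)=-8\pi n\sin(2\pi nx_1)e_1$. Then $\sup_tt^{1/2}\|P_tK_n\|_\infty$ is bounded in $n$. At the Lebesgue measure $\nu$, the linearised equation is $\partial_tq=\Delta q-\Div K_n*q$. For $q=\cos(2\pi nx_1)$ this gives $R_t(\nu)q=e^{4\pi^2n^2t}q$. With the fixed smooth functional $\Phi(m)=\sum_{j\ge1}e^{-j}\langle\cos(2\pi jx_1),m\rangle$, we get $[\cU(t,\cdot)]_1\ge\frac12e^{4\pi^2n^2t-n}\to\infty$ for every $t>0$.
\end{example}

\begin{example}[The number of derivatives is optimal]
Let $d\ge2$, $K=0$, and let $\gamma>1$ be a non-integer. The functional $\Psi(m)=|\langle\cos(2\pi x_1),m\rangle|^\gamma$ lies in $\cB^{\lfloor\gamma\rfloor}$. Take either $b=0$ and $\Phi=\Psi$, or $b=\Psi e_2$ and $\Phi(m)=\langle\sin(2\pi x_2),m\rangle$. In both cases the first coordinates of the particles are independent Brownian motions.

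If $x_2=0$ under $\mu$ and $t>0$, then $\cU(t,\mu)$ equals $c_t\Psi(\mu)$ or $e^{-4\pi^2t}\sin(c_t\Psi(\mu))$ respectively, with $c_t>0$. So $\cU(t,\cdot)\notin\cB^{\lceil\gamma\rceil}$. If in addition $x_1$ is uniform under $\mu$, the weak error equals $\bE\Psi(\mu^N_t)$ or $e^{-4\pi^2t}\,\bE\sin(2\pi\int_0^t\Psi(\mu^N_s)ds)$. By convergence of moments in the central limit theorem, both are equivalent to a positive multiple of $N^{-\gamma/2}$. For $2k-1<\gamma<2k$ this contradicts \eqref{eq:expansion}. So $2k-1$ derivatives of $b$, or of $\Phi$, do not suffice.
\end{example}

\section{Analysis of the forward Kolmogorov equations}

\subsection{A linear estimate}\label{sec:lin}

Fix $T>0$, $a\in(0,\frac12)$ and a torus $\bT^D$. Let $Y\subset L^1(\bT^D)$ be a separable Banach space with norm $\|q\|+|q|_*$. Assume that for every signed measure $q$ and every $t>0$,
\begin{equation}\label{eq:Y}
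P_tq\in Y,\qquad |P_tq|_*\le C\hat t^{-a}\|q\|.
\end{equation}
For the study of \eqref{eq:FP} we take $D=d$, $a=\alpha/2$, $Y=\{q\in L^1:K*q\text{ is continuous}\}$ and $|q|_*=\|K*q\|_\infty$. A second choice appears in Section \ref{sec:chaos}.

Put $\|q\|_{(t)}:=\|q\|+\hat t^{a}|q|_*$. Let $\cX_T$ be the Banach space of measurable $u:(0,T]\to Y$ with $\sup_t\|u_t\|_{(t)}<\infty$. A \emph{flux} is a measurable family of $\bR^D$-valued measures $g_t$ with $\sup_t\hat t^a\|g_t\|<\infty$. The problem $\partial_tu=\Delta u-\Div g$, $u_0=q$, is understood as
\[
u_t=P_tq-\cI g(t),\qquad \cI g(t):=\int_0^t\Div P_{t-s}\,g_s\,ds .
\]
Comparing Fourier coefficients shows that this agrees with the weak formulation. By \eqref{eq:Y}, the bound $\|\Div P_rg\|\le Cr^{-1/2}\|g\|$ and $P_r=P_{r/2}P_{r/2}$,
\begin{equation}\label{eq:I}
\|\cI g(t)\|_{(t)}\le C\int_0^t\kappa(t,s)\,\hat s^a\|g_s\|\,ds,\qquad\kappa(t,s):=t^a(t-s)^{-\frac12-a}s^{-a},\qquad t\le T.
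\end{equation}
For $0\le\theta<\frac12-a$ and $\gamma>0$, the inequality $e^{-x}\le x^{-\theta}$ gives
\begin{equation}\label{eq:small}
\sup_{t\le T}\int_0^t\kappa(t,s)e^{-\gamma(t-s)}ds\le C\gamma^{-\theta}.
\end{equation}

We say that $u^n\to u$ \emph{boundedly} if $(u^n)$ is bounded in $\cX_T$ and $u^n_t\to u_t$ in $Y$ for each $t>0$. If $q_n\to q$ weakly, then $P_{t/2}q_n\to P_{t/2}q$ in $L^1$, so $P_\cdot q_n\to P_\cdot q$ boundedly. If $g^n$ are uniformly bounded fluxes and $\|g^n_s-g_s\|\to0$ for each $s$, then $\cI g^n\to\cI g$ boundedly, by \eqref{eq:I} and dominated convergence.

A measurable family of linear maps $A_s$ from $Y$ to vector measures is \emph{admissible} if $\|A_sq\|\le C_0\hat s^{-a}\|q\|_{(s)}$ for some $C_0$.

\begin{lemma}\label{lem:volterra}
Let $A$ be admissible and $f\in\cX_T$.
\begin{enumerate}[(i)]
\item The equation $u=f-\cI(Au)$ has a unique solution in $\cX_T$, and $\|u\|_{\cX_T}\le C\|f\|_{\cX_T}$. The constant depends on $A$ only through $C_0$.
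\item Let $u^n=f^n-\cI(A^nu^n)$, where the $A^n$ are admissible with the same $C_0$. If $f^n\to f$ boundedly and $\|A^n_su_s-A_su_s\|\to0$ for each $s$, then $u^n\to u$ boundedly.
\end{enumerate}
The same holds with $Y\cap\cM_0$ in place of $Y$.
\end{lemma}

\begin{proof}
By \eqref{eq:I} and \eqref{eq:small}, the map $u\mapsto\cI(Au)$ has norm at most $\frac12$ for the equivalent norm $\sup_te^{-\gamma t}\|u_t\|_{(t)}$ when $\gamma$ is large. This proves (i). For (ii), write
\[
u^n-u=f^n-f-\cI\big((A^n-A)u\big)-\cI\big(A^n(u^n-u)\big).
\]
The function $e(t)=\limsup_n\|u^n_t-u_t\|_{(t)}$ is bounded, by (i). Fatou's lemma gives $e(t)\le C\int_0^t\kappa(t,s)e(s)\,ds$, so $e=0$ by \eqref{eq:small}. The last assertion holds because $\cI g(t)$ has mass zero.
\end{proof}

\subsection{The nonlinear equation}

Assume \Reg{k} and \Ker, with $k\ge1$. For $m\in Y\cap\cP$ let $J(m):=v(m)m$. For $q_i\in Y\cap\cM_0$, put $Dv(m)q_1=Db(\cdot,m)q_1+K*q_1$ and $D^jv=D^jb$ if $j\ge2$, and let
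\[
D^jJ(m)(q_1,\dots,q_j):=D^jv(m)(q_1,\dots,q_j)\,m+\sum_{i=1}^jD^{j-1}v(m)\big((q_l)_{l\ne i}\big)\,q_i .
\]
For $0\le j\le k$, these maps are jointly continuous from $(Y\cap\cP)\times(Y\cap\cM_0)^j$ to $L^1$, by dominated convergence. They satisfy \eqref{eq:def}, by the Leibniz rule at each point $x$. Also, for all $s>0$,
\begin{equation}\label{eq:DJ}
\|D^jJ(m)(q_1,\dots,q_j)\|\le C\hat s^{-a}\|m\|_{(s)}\prod_{i=1}^j\|q_i\|_{(s)} .
\end{equation}

\begin{lemma}\label{lem:flow}
For each $\mu\in\cP$ and $T>0$, equation \eqref{eq:FP} has a unique $\cP$-valued solution in $\cX_T$. It satisfies $m(t+s,\mu)=m(t,m(s,\mu))$ and, for $t\le T$,
\[
\|m(t,\mu)\|_{(t)}\le C,\qquad\|m(t,\mu)-m(t,\mu')\|_{(t)}\le C\|\mu-\mu'\| .
\]
If $\mu_n\to\mu$ weakly, then $m(\cdot,\mu_n)\to m(\cdot,\mu)$ boundedly. Finally, for $t>0$ the density $m(t,\mu)$ is bounded, and
\begin{equation}\label{eq:smooth}
\|m(t,\mu)-m(t,\mu')\|_\infty\le C_t\|\mu-\mu'\| .
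\end{equation}
\end{lemma}

\begin{proof}
\emph{First step: existence.} Let $\rho^0_t=P_t\mu$. Given a $\cP$-valued $\rho^n\in\cX_T$, the drift $v^n_s=v(\rho^n_s)$ is bounded by $C\hat s^{-a}\|\rho^n_s\|_{(s)}$, which is square integrable in $s$. Girsanov's theorem gives a diffusion with this drift, noise $\sqrt2W$ and initial law $\mu$. Its marginals $\rho^{n+1}$ satisfy $\rho^{n+1}=P_\cdot\mu-\cI(v^n\rho^{n+1})$.

Write $\|u\|_\gamma=\sup_te^{-\gamma t}\|u_t\|_{(t)}$. Since $\|\rho^{n+1}_s\|=1$, estimates \eqref{eq:I} and \eqref{eq:small} give $\|\rho^{n+1}\|_\gamma\le C+\frac12\|\rho^n\|_\gamma$ for large $\gamma$. So $(\rho^n)$ is bounded in $\cX_T$, uniformly in $\mu$. Next,
\[
v^n\rho^{n+1}-v^{n-1}\rho^n=v^n(\rho^{n+1}-\rho^n)+(v^n-v^{n-1})\rho^n .
\]
After enlarging $\gamma$, we get $\|\rho^{n+1}-\rho^n\|_\gamma\le\frac13\|\rho^{n+1}-\rho^n\|_\gamma+\frac13\|\rho^n-\rho^{n-1}\|_\gamma$. Hence $\rho^n$ converges in $\cX_T$ to a solution.

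\emph{Second step: stability.} If $m,m'$ are solutions starting from $\mu,\mu'$, then
\begin{equation}\label{eq:diff}
m'-m=P_\cdot(\mu'-\mu)-\cI\big(A(m'-m)\big),\qquad A_s:=\int_0^1DJ\big(m_s+r(m'_s-m_s)\big)\,dr .
\end{equation}
By \eqref{eq:DJ}, $A$ is admissible. Lemma \ref{lem:volterra}(i) gives the Lipschitz bound and uniqueness, and uniqueness gives the flow property. Lemma \ref{lem:volterra}(ii), with $u=0$, gives continuity under weak convergence.

\emph{Third step: smoothing.} Let $\mu\ne\mu'$, $q_s=(m'_s-m_s)/\|\mu'-\mu\|$ and $w_s=m_s+|q_s|$. For $s\in[t/2,t]$, the bounds above show that $\|w_s\|\le C$ and that the fluxes of $m$ and $q$ are bounded pointwise by $C_tw_s$. If $1/r-1/r_1=1/(2d)$, then $\nabla P_s$ maps $L^r$ to $L^{r_1}$ with norm at most $Cs^{-3/4}$. By Duhamel's formula, an $L^r$ bound for $w$ on $[s_0,t]$ gives an $L^{r_1}$ bound on $[s_1,t]$, for any $t/2\le s_0<s_1<t$. After $2d$ steps we reach $L^\infty$.
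\end{proof}

\subsection{Higher order forward equations}

Fix $\mu\in\cP$ and $q_1,\dots,q_k\in\cM_0$. Put $m^\emptyset=m(\cdot,\mu)$. For nonempty $I\subset\{1,\dots,k\}$, define $m^I$ by induction on $|I|$ through
\begin{equation}\label{eq:mI}
\partial_tm^I=\Delta m^I-\Div\sum_{\pi\in\Pi(I)}D^{|\pi|}J(m_t)\big((m^{S}_t)_{S\in\pi}\big),\qquad
m^I_0=\begin{cases}q_i&\text{if }I=\{i\},\\0&\text{if }|I|\ge2.\end{cases}
\end{equation}
The partition $\{I\}$ contributes the linear term $DJ(m_t)m^I_t$. The other partitions involve only smaller sets.

\begin{remark}
In \cite{Tse} the equations of order $k\ge2$ are started from $\mu_k-\mu$. When derivatives are normalised in every variable, the initial value has to be $0$, as one sees by taking $t=0$ and $\Phi$ linear.
\end{remark}

\begin{proposition}\label{prop:mI}
\begin{enumerate}[(i)]
\item Equation \eqref{eq:mI} has a unique $\cM_0$-valued solution in $\cX_T$. It is multilinear in $(q_i)_{i\in I}$, and $\|m^I\|_{\cX_T}\le C\prod_{i\in I}\|q_i\|$.
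\item If $\mu$ and the $q_i$ converge weakly along a sequence, then $m^I$ converges boundedly.
\item Let $j\notin I$, where $I$ may be empty, and suppose that $\mu+hq_j\in\cP$ for small $h>0$. Let $m^{I,h}$ be the solution with $\mu+hq_j$ in place of $\mu$. Then $(m^{I,h}-m^I)/h\to m^{I\cup\{j\}}$ boundedly as $h\downarrow0$.
\end{enumerate}
\end{proposition}

\begin{proof}
All three parts are proved by induction on $|I|$. Part (i) follows from \eqref{eq:DJ} and Lemma \ref{lem:volterra}(i), with $A_s=DJ(m_s)$. Part (ii) follows from Lemma \ref{lem:flow}, the continuity of the $D^jJ$ and Lemma \ref{lem:volterra}(ii).

For $I=\emptyset$, part (iii) follows by dividing \eqref{eq:diff} by $h$ and applying Lemma \ref{lem:volterra}(ii). For $I\ne\emptyset$, write $m^h=m^{\emptyset,h}$ and $u^h=(m^{I,h}-m^I)/h$. Then $u^h=-\cI g^h-\cI(DJ(m^h)u^h)$, where
\[
g^h=\frac{DJ(m^h)-DJ(m)}{h}\,m^I+\sum_{\pi\in\Pi(I),\,|\pi|\ge2}\frac{D^{|\pi|}J(m^h)\big((m^{S,h})_{S\in\pi}\big)-D^{|\pi|}J(m)\big((m^S)_{S\in\pi}\big)}{h}.
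\]
Change the arguments one at a time, using \eqref{eq:def} for the base point; this is allowed since $|I|\le k-1$. By \eqref{eq:DJ} and the induction hypothesis, the fluxes $g^h$ are uniformly bounded and converge at each time. In the limit, $j$ either forms a new block or is added to one block of a partition with $|\pi|\ge2$. Every partition of $I\cup\{j\}$ with at least two blocks arises exactly once in this way. So the limit of $g^h$ is the source term in the equation for $m^{I\cup\{j\}}$, and Lemma \ref{lem:volterra}(ii) applies.
\end{proof}

\section{Regularity and decay of the derivatives of \texorpdfstring{$\cU$}{U}}

\subsection{Proof of Theorem \ref{thm:main}}

For $t=0$ there is nothing to prove. Fix $t>0$, let $\Lambda_0(\mu)=\cU(t,\mu)$, and for $1\le j\le k$ let
\begin{equation}\label{eq:Lambda}
\Lambda_j(\mu)(q_1,\dots,q_j):=\sum_{\pi\in\Pi_j}D^{|\pi|}\Phi(m_t)\big((m^I_t)_{I\in\pi}\big).
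\end{equation}
By Proposition \ref{prop:mI}(i) and (ii), $\Lambda_j$ is multilinear, bounded by $C|\Phi|_{\cB^k}\prod\|q_i\|$, and sequentially continuous under weak convergence of all its arguments.

Use Proposition \ref{prop:mI}(iii) and \eqref{eq:def} for $\Phi$, and count partitions as above. This shows that the right derivative at $0$ of $h\mapsto\Lambda_{j-1}(\mu+hq_j)(q_1,\dots,q_{j-1})$ is $\Lambda_j(\mu)(q_1,\dots,q_j)$, whenever $\mu+hq_j\in\cP$ for small $h>0$. A continuous function with a continuous right derivative is $C^1$. So the $\Lambda_j$ satisfy \eqref{eq:def}.

It remains to represent $\Lambda_j$ by a function. The map $(\mu,z)\mapsto\Lambda_j(\mu)(\delta_{z_1}-\mu,\dots,\delta_{z_j}-\mu)$ is continuous. For finitely supported $q_i\in\cM_0$, multilinearity gives
\[
\Lambda_j(\mu)(q_1,\dots,q_j)=\int\Lambda_j(\mu)(\delta_{z_1}-\mu,\dots,\delta_{z_j}-\mu)\,q_1(dz_1)\cdots q_j(dz_j).
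\]
Every element of $\cM_0$ is the weak limit of a sequence of finitely supported ones, and both sides pass to the limit. Hence $\cU(t,\cdot)\in\cB^k$ and $D^j\cU=\Lambda_j$, which gives \eqref{eq:formula} and \eqref{eq:bound}.\qed

\subsection{Proof of Theorem \ref{thm:long}}

Theorem \ref{thm:main} for linear $\Phi$ and the flow property give
\begin{equation}\label{eq:cocycle}
R_{t+s}(\mu)=R_t(m(s,\mu))R_s(\mu),\qquad\|m(t,\mu)-m(t,\mu')\|\le\|\mu-\mu'\|\sup_{r\in[0,1]}\|R_t(\mu+r(\mu'-\mu))\| .
\end{equation}

\emph{First step: necessity.} Taking $\Phi$ linear in \eqref{eq:decay} gives $\sup_\mu\|R_t(\mu)\|\le Ce^{-\lambda t}$. So for large $\theta$ the map $m(\theta,\cdot)$ is a contraction of $(\cP,\|\cdot\|)$. Its unique fixed point $\nu$ is stationary, because the maps $m(t,\cdot)$ commute. Then $\|m(t,\mu)-\nu\|\le 2Ce^{-\lambda t}$ and $\lambda_*\ge\lambda$.

\emph{Second step: first derivatives.} Assume \Stab{} and let $0<\lambda<\lambda_*$. Choose $\theta>0$ with $\|R_\theta(\nu)\|<e^{-\lambda\theta}$. We claim that $\|R_\theta(\mu_n)-R_\theta(\nu)\|\to0$ if $\mu_n\to\nu$. Indeed, every sequence $q_n$ in the unit ball of $\cM_0$ has a subsequence converging weakly to some $q$. Along it, $R_\theta(\mu_n)q_n$ and $R_\theta(\nu)q_n$ both tend to $R_\theta(\nu)q$ in norm, by Proposition \ref{prop:mI}(ii).

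Hence $\|R_\theta(\mu)\|\le e^{-\lambda\theta}$ on some ball $O=\{\mu\in\cP:\|\mu-\nu\|<\delta\}$. By \eqref{eq:cocycle}, $m(\theta,\cdot)$ maps $O$ into itself. By Lemma \ref{lem:flow}, this map is continuous from the weak topology to the norm topology. So the sets $\{\mu:m(n\theta,\mu)\in O\}$, $n\ge1$, are weakly open, increasing, and cover $\cP$. By compactness, one of them equals $\cP$. Now \eqref{eq:cocycle} and \eqref{eq:bound} give
\begin{equation}\label{eq:Rdecay}
\sup_{\mu\in\cP}\|R_t(\mu)\|\le Ce^{-\lambda t},\qquad t\ge0 .
\end{equation}

\emph{Third step: higher derivatives.} Let $\|q_i\|\le1$. We prove $\|m^I_t\|\le Ce^{-\lambda t}$ by induction on $|I|$; the case $|I|=1$ is \eqref{eq:Rdecay}. Let $|I|\ge2$, $n\in\mathbb N$, $s\in[0,1]$ and $\|f\|_\infty\le1$. The functional $\langle f,m(s,\cdot)\rangle$ is bounded in $\cB^k$, by Theorem \ref{thm:main}. Apply \eqref{eq:Lambda} to it at time $n$. By the induction hypothesis, partitions with at least two blocks contribute $O(e^{-2\lambda n})$. Therefore
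\[
\|m^I_{n+s}-R_s(m_n)m^I_n\|\le Ce^{-2\lambda n}.
\]
Iterating this with \eqref{eq:cocycle} and \eqref{eq:Rdecay} gives $\|m^I_n\|\le C\sum_{l<n}e^{-\lambda(n-1-l)}e^{-2\lambda l}\le Ce^{-\lambda n}$, and then the same bound at time $n+s$. Inserting these bounds in \eqref{eq:Lambda} proves \eqref{eq:decay}.\qed

\section{Analysis of the weak error}\label{sec:chaos}

From now on we assume \Reg{2k} and \Int, and put $a=d/(2p)<\frac12$. We prove parts (i) and (ii) of Theorem \ref{thm:chaos} together: the time interval $\cT$ is either $[0,T]$, or $[0,\infty)$ if \Stab{} holds.

With $1/p+1/p'=1$, we apply Section \ref{sec:lin} on $(\bT^d)^n$ to the space $Y$ of functions for which
\[
|w|_*:=\sum_{i=1}^n\int\|w\|_{L^{p'}(dx_i)}\prod_{j\ne i}dx_j
\]
is finite. Condition \eqref{eq:Y} holds because the heat kernel on $\bT^d$ has $L^{p'}$ norm at most $C\hat t^{-a}$. In particular, \eqref{eq:I} and the flow property give $\|m_t\|_{L^{p'}}\le C\hat t^{-a}$ for all $t>0$.

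\subsection{Empirical measures of independent variables}

We say that $F\in\cB^{2\ell}$ is \emph{$2\ell$-flat at $m$} if $D^jF(m)=0$ for $0\le j<2\ell$. An empirical measure is at total variation distance $2$ from every probability density. The next lemma shows that, for flat functionals, it behaves as if this distance were $N^{-1/2}$.

\begin{lemma}\label{lem:sample}
Let $X_1,\dots,X_N$ be independent with laws $\mu_i$. Let $\mu^N$ be their empirical measure and $\bar\mu=\frac1N\sum_i\mu_i$. If $F$ is $2\ell$-flat at $m$, then
\[
\big(\bE F(\mu^N)^2\big)^{1/2}\le C_\ell[F]_{2\ell}\,r^{2\ell},\qquad r:=N^{-1/2}+\|\bar\mu-m\| .
\]
\end{lemma}

\begin{proof}
Normalise $[F]_{2\ell}=1$. We may assume $N\ge4\ell$, since $|F|\le C$ by Taylor's formula. Extend $F$ to positive measures $\rho$ of mass at least $\frac12$ by $F(\rho):=F(\rho/\|\rho\|)$. Note that $\|\rho/\|\rho\|-m\|\le2\|\rho-m\|$. By Taylor's formula and the chain rule, for $0\le j\le2\ell$ the $j$-th derivative of the extension in directions $\xi_1,\dots,\xi_j$ is bounded by
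\begin{equation}\label{eq:flat}
C\|\rho-m\|^{2\ell-j}\|\xi_1\|\cdots\|\xi_j\| .
\end{equation}

\emph{First step: the mean.} Let $S\subset\{1,\dots,N\}$ with $|S|<2\ell$, and let $\sigma$ be a positive measure of mass at most $4\ell r$. We claim that
\begin{equation}\label{eq:mean}
\Big|\bE F\Big(\sigma+\frac1N\sum_{i\notin S}\delta_{X_i}\Big)\Big|\le Cr^{2\ell}.
\end{equation}
Put $\rho=\sigma+\frac1N\sum_{i\notin S}\mu_i$, so that $\|\rho-m\|\le Cr$. Put $\xi_i=(\delta_{X_i}-\mu_i)/N$ and $\psi(\theta)=\bE F(\rho+\sum_{i\notin S}\theta_i\xi_i)$ for $\theta\in[0,1]^{S^c}$. We have to bound $\psi(1,\dots,1)$.

Since $\xi_i$ is centred and independent of the other variables, $\partial_i\psi=0$ on $\{\theta_i=0\}$. Let $T_i$ be the difference between the values at $\theta_i=1$ and $\theta_i=0$, and let $T_A=\prod_{i\in A}T_i$. For $|A|\le\ell$, Taylor's formula in each variable gives
\[
T_A\psi=\int_{[0,1]^A}\Big(\prod_{i\in A}(1-\theta_i)\,\partial_i^2\Big)\psi\;d\theta_A .
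\]
Let $\theta^A_i=\mathbf 1_{\{i>\max A\}}$, with $\theta^\emptyset=(1,\dots,1)$. Switching off the coordinates in increasing order gives $T_A\psi(\theta^A)=T_A\psi(0)+\sum_{i>\max A}T_{A\cup\{i\}}\psi(\theta^{A\cup\{i\}})$. By iteration,
\[
\psi(1,\dots,1)=\sum_{|A|<\ell}T_A\psi(0)+\sum_{|A|=\ell}T_A\psi(\theta^A).
\]
By \eqref{eq:flat}, each term with $|A|=j\le\ell$ is at most $CN^{-2j}r^{2\ell-2j}$ in modulus. There are at most $N^j$ such terms, and $N^{-1}\le r^2$. This proves \eqref{eq:mean}.

\emph{Second step: differences of the mean.} Let $H=F(\mu^N)$ and let $(X_i')$ be an independent copy of $(X_i)$. Let $\mathsf d_i$ be the change caused by replacing $X_i$ with $X'_i$, and $\mathsf d_S=\prod_{i\in S}\mathsf d_i$. Fix $S$ with $|S|=j<2\ell$ and points $(x_i,x_i')_{i\in S}$. On the cube $[0,r]^{2j}$ define
\[
\phi(s,s')=\bE F\Big(\sum_{i\in S}(s_i\delta_{x_i}+s_i'\delta_{x_i'})+\frac1N\sum_{i\notin S}\delta_{X_i}\Big).
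\]
By \eqref{eq:mean} and \eqref{eq:flat}, $|\phi|\le Cr^{2\ell}$ and $|\nabla^{2\ell}\phi|\le C$. The interpolation inequality on a cube of side $r$ gives
\[
\|\nabla^j\phi\|_\infty\le C\big(r^{-j}\|\phi\|_\infty+r^{2\ell-j}\|\nabla^{2\ell}\phi\|_\infty\big)\le Cr^{2\ell-j}.
\]
The conditional expectation of $\mathsf d_SH$ given $(X_i,X_i')_{i\in S}$ is a $j$-th order difference of $\phi$ inside this cube, with steps of length $\sqrt2/N$. So it is bounded by $CN^{-j}r^{2\ell-j}$.

\emph{Third step: fluctuations.} Let $e_j=\max_{|S|=j}\|\mathsf d_SH\|_{L^2}$. By the Efron--Stein inequality, the mean conditional variance of $\mathsf d_SH$ given $(X_i,X_i')_{i\in S}$ is at most $\frac12\sum_{i\notin S}\bE(\mathsf d_{S\cup\{i\}}H)^2$. Hence $e_j\le CN^{-j}r^{2\ell-j}+\sqrt Ne_{j+1}$ for $j<2\ell$. Also $e_{2\ell}\le CN^{-2\ell}$, by \eqref{eq:flat}. Therefore $e_0\le C\sum_{j\le2\ell}N^{-j/2}r^{2\ell-j}\le Cr^{2\ell}$.
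\end{proof}

Subtracting from $F\in\cB^2$ its affine approximation at $\bar\mu$, we obtain in particular
\begin{equation}\label{eq:bias}
|\bE F(\mu^N)-F(\bar\mu)|\le C[F]_2/N .
\end{equation}
We also need a standard form of McDiarmid's inequality.

\begin{lemma}\label{lem:conc}
Let $\Psi$ be a function of at most $N$ independent variables $X_j$, with values in a separable Hilbert space. Suppose that replacing $x_j$ by $x'_j$ moves $\Psi$ by at most $(\zeta_j(x_j)+\zeta_j(x'_j))/N$, where $\bE\exp(\zeta_j(X_j)^2/\delta^2)\le2$. Then $\bE\exp(cN|\Psi-\bE\Psi|^2/\delta^2)\le2$ for a universal $c>0$.
\end{lemma}

\begin{proof}
The Doob martingale increments of $\Psi$ and of $|\Psi-\bE\Psi|$ are bounded in norm by $(\zeta_j(X_j)+\bE\zeta_j(X_j))/N$. The former are orthogonal, so $\bE|\Psi-\bE\Psi|^2\le C\delta^2/N$. The latter are conditionally sub-Gaussian with variance parameter $C\delta^2/N^2$, so their sum is sub-Gaussian with variance parameter $C\delta^2/N$.
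\end{proof}

\subsection{Comparison with independent particles}\label{sec:girs}

Let $\bW$ be the law of $X=X_0+\sqrt2W$, for any initial law. The heat kernel is bounded by $C\hat s^{-d/2}$. Hence, for every deterministic continuous path $y$ and every $\tau\le1$,
\begin{equation}\label{eq:khas}
\|K(y_s-X_s)\|_{L^p(\bW)}\le C\hat s^{-a},\qquad\bE_\bW\exp\Big(\frac c{\delta^2}\int_0^\tau|K(y_s-X_s)|^2ds\Big)\le2,\qquad\delta:=\tau^{\frac12-a}.
\end{equation}
The second bound follows from the first by Khasminskii's lemma: if a nonnegative additive functional has mean at most $\frac12$ from every starting time and point, then its exponential has mean at most $2$.

By the Markov property and \eqref{eq:khas}, for independent Brownian particles $\int_0^T|K(X^i_s-X^j_s)|^2ds$ has all exponential moments. So Girsanov's theorem defines a Markovian weak solution $\bP$ of \eqref{eq:particles}. For fixed $N$ and $T$, its density has moments of all positive and negative orders, uniformly in the starting point.

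In the next lemma the initial positions are independent with arbitrary laws $\mu_i$, possibly Dirac masses. Put $\bar\mu=\frac1N\sum_i\mu_i$ and $\bar m_s=m(s,\bar\mu)$. Let $\bQ$ be the law of $N$ independent diffusions with these initial laws, noise $\sqrt2W^i$ and drift $v(\bar m_s)$. Put $\beta^i_s=(v(\mu^N_s)-v(\bar m_s))(X^i_s)$.

\begin{lemma}\label{lem:girs}
There is $\tau\in(0,1]$, independent of $N$ and of the $\mu_i$, such that
\begin{equation}\label{eq:exp}
\bE_\bQ\exp\Big(3\sum_{i=1}^N\int_0^\tau|\beta^i_s|^2ds\Big)\le2,\qquad\bE|H|\le2\big(\bE_\bQ H^2\big)^{1/2}
\end{equation}
for every function $H$ of the paths on $[0,\tau]$. Moreover, for $0<s\le\tau$ and $\ell\ge1$,
\begin{equation}\label{eq:onestep}
\bE|K(X^1_s-X^2_s)|\le Cs^{-a},\qquad\bE\big\|m(\tau,\mu^N_s)-m(\tau,\bar m_s)\big\|^{2\ell}\le C_\ell N^{-\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho^i_s$ be the $\bQ$-law of $X^i_s$. By \eqref{eq:I}, $\|\rho^i_s\|_{L^{p'}}\le Cs^{-a}$ for $s\le1$. By uniqueness in Lemma \ref{lem:volterra}, $\frac1N\sum_i\rho^i_s=\bar m_s$. The drift under $\bQ$ is bounded by $Cs^{-a}$, so the law of each path on $[0,1]$ has a density with respect to $\bW$ that is bounded in $L^r$ for every finite $r$. By H\"older's inequality and $p>2$, \eqref{eq:khas} holds under $\bQ$, with $L^2$ in place of $L^p$ and a smaller $c$.

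Work under $\bQ$, condition on the path $X^i$, and view $\beta^i$ as an element of $L^2(0,\tau;\bR^d)$. The conditional mean of $\mu^N_s$ is $\bar m_s+(\delta_{X^i_s}-\rho^i_s)/N$. By \eqref{eq:bias}, the part of $\beta^i_s$ coming from $b$ has conditional mean $O(1/N)$. The part coming from $K$ has conditional mean $-K*\rho^i_s(X^i_s)/N$. So the conditional mean of $\beta^i$ has norm at most $C\delta/N$. Lemma \ref{lem:conc} applies to the paths $X^j$, $j\ne i$, with $\zeta_j=C\sqrt\tau+\|K(X^i-X^j)\|_{L^2(0,\tau)}$. It gives
\[
\bE_\bQ\exp\Big(cN\delta^{-2}\int_0^\tau|\beta^i_s|^2ds\Big)\le2,
\]
with $c$ independent of $\tau$. By convexity, the same bound holds with the exponent averaged over $i$. Choosing $\tau$ so that $c\delta^{-2}\ge3$ gives the first part of \eqref{eq:exp}.

The density of $\bP$ with respect to $\bQ$ on $[0,\tau]$ is the stochastic exponential $Z=\mathcal E(M)$ of a martingale with $\langle M\rangle=\frac12\sum_i\int|\beta^i|^2$. Since $Z^2=\mathcal E(4M)^{1/2}e^{3\langle M\rangle}$, we get $\bE_\bQ Z^2\le(\bE_\bQ e^{6\langle M\rangle})^{1/2}\le\sqrt2$. This proves the second part of \eqref{eq:exp}. The first part of \eqref{eq:onestep} follows from it and \eqref{eq:khas}.

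Finally, let $\Psi=m(\tau,\mu^N_s)\in L^2(\bT^d)$. By \eqref{eq:smooth} and Lemma \ref{lem:conc}, all $\bQ$-moments of $\sqrt N\|\Psi-\bE_\bQ\Psi\|_{L^2}$ are bounded. By Theorem \ref{thm:main}, we may apply \eqref{eq:bias} to $F=\langle f,m(\tau,\cdot)\rangle$, uniformly over $\|f\|_\infty\le1$. This gives $\|\bE_\bQ\Psi-m(\tau,\bar m_s)\|\le C/N$. We pass from $\bQ$ to $\bP$ by \eqref{eq:exp}.
\end{proof}

We return to i.i.d.\ initial positions of law $\mu$.

\begin{proposition}\label{prop:flat}
Let $\ell\ge1$ and $t\in\cT$. If $F$ is $2\ell$-flat at $m_t$, then $\bE|F(\mu^N_t)|\le C_\ell[F]_{2\ell}N^{-\ell}$.
\end{proposition}

\begin{proof}
For $t\le\tau$ this follows from \eqref{eq:exp} and Lemma \ref{lem:sample}. For $t>\tau$, apply these two results conditionally on the positions at time $t-\tau$:
\[
\bE|F(\mu^N_t)|\le C[F]_{2\ell}\,\bE\big(N^{-1/2}+\|m(\tau,\mu^N_{t-\tau})-m_t\|\big)^{2\ell}.
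\]
Choose $0=s_0<s_1<\dots<s_n=t-\tau$ with $s_1\le\tau$ and all later gaps equal to $\tau$. Put $\chi_0=\mu$ and $\chi_j=\mu^N_{s_j}$ for $j\ge1$. By telescoping, the flow property and \eqref{eq:cocycle},
\begin{align*}
\|m(\tau,\mu^N_{t-\tau})-m_t\|&\le\sum_{j=1}^n\|m(t-s_j,\chi_j)-m(t-s_{j-1},\chi_{j-1})\|\\
&\le\sum_{j=1}^n\Big(\sup_{\mu'\in\cP}\|R_{(n-j)\tau}(\mu')\|\Big)\big\|m(\tau,\chi_j)-m\big(\tau,m(s_j-s_{j-1},\chi_{j-1})\big)\big\| .
\end{align*}
By \eqref{eq:onestep} and the Markov property, each of the last factors has $L^{2\ell}(\bP)$ norm at most $CN^{-1/2}$. The suprema have a bounded sum, by \eqref{eq:bound} if $\cT=[0,T]$ and by \eqref{eq:Rdecay} if $\cT=[0,\infty)$.
\end{proof}

\subsection{Linearised equations in several variables}

Extend $DJ(m_t)$ to all signed measures by
\[
L_tq:=v(m_t)\,q+m_t\int\Big(\frac{\delta b}{\delta m}(\cdot,m_t,y)+K(\cdot-y)-K*m_t\Big)q(dy).
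\]
Then $L_tm_t=J(m_t)$, and $\|L_tq\|\le C\hat t^{-a}\|q\|$ by H\"older's inequality. For measures on $(\bT^d)^n$, let $L^{(i)}_t$ be this kernel acting on the $i$-th variable. It satisfies the same bound.

\begin{lemma}\label{lem:tensor}
Let $g$ be a flux on $(\bT^d)^n$ with $\|g_t\|\le\hat t^{-a}$ on $\cT$. The solution of
\[
\partial_tw=\Delta w-\sum_{i=1}^n\Div_{x_i}\big(L^{(i)}_tw\big)-\Div g,\qquad w_0=0,
\]
satisfies $\sup_{t\in\cT}\|w_t\|_{(t)}\le C_n$.
\end{lemma}

\begin{proof}
For $\cT=[0,T]$ this is Lemma \ref{lem:volterra}. Assume \Stab. Lemma \ref{lem:volterra} applies on every interval $[s,s+1]$, with constants independent of $s$.

Consider first the equation with $g=0$, started at time $s$ from $\delta_z$. Its solution is
\[
\bigotimes_{i=1}^n\Big(m_t+R_{t-s}(m_s)(\delta_{z_i}-m_s)\Big).
\]
Indeed, each factor solves the equation with $n=1$, and one applies the product rule to Fourier coefficients. By \eqref{eq:Rdecay}, this solution is within $Ce^{-\lambda(t-s)}$ of $m_t^{\otimes n}$, which does not depend on $z$. So a finitely supported datum $q$ of mass zero gives a solution of norm at most $Ce^{-\lambda(t-s)}\|q\|$. By weak approximation and Lemma \ref{lem:volterra}(ii), this holds for every $q$ of mass zero.

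Now split $g$ into the pieces $g\mathbf 1_{[j,j+1)}$, $j\in\mathbb N$. The solution generated by the $j$-th piece vanishes before time $j$, is bounded on $[j,j+1]$, and has mass zero. It therefore decays exponentially afterwards. Summing gives $\sup_t\|w_t\|\le C$. Lemma \ref{lem:volterra} on $[t-1,t]$ then bounds $|w_t|_*$ for $t\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:chaos}(i) and (ii)}

Fix an integer $n_0$ with $(n_0+1)(\frac12-a)\ge k$; in particular $n_0\ge2k$. It suffices to treat large $N$. Put $\eps=1/N$, and for $t\in\cT$ write $m=m_t$, $\eta=\mu^N_t-m$ and $\eta_i=\delta_{X^i_t}-m$. Define
\[
E_n:=\bE[\eta_1\otimes\dots\otimes\eta_n],\qquad V_n:=\bE[\eta^{\otimes n}],\qquad E_0=V_0=1 .
\]
For bounded Borel $g$, the functional $\langle g,(\cdot-m)^{\otimes n}\rangle^2$ is $2n$-flat at $m$. Proposition \ref{prop:flat} therefore gives
\begin{equation}\label{eq:V}
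\|V_n\|\le C_n\eps^{n/2}.
\end{equation}
Below, the letter $A$ stands for a linear map between spaces of measures, which may change from term to term. It depends measurably on $t$ and never depends on $N$. We call it a \emph{bounded kernel} if $Aw=\int A(y,\cdot)\,w(dy)$, with $\|A(y,\cdot)\|$ bounded uniformly in $y,t,\mu$. Bounded kernels commute with expectation and are admissible.

\emph{First step: from $V_n$ to $E_n$.} Let $h_1,\dots,h_n$ be measure-valued functions on $\bT^d$, which may also depend on $\mu^N_t$. Average $\bigotimes_ih_i(X^{j_i}_t)$ over distinct indices $j_1,\dots,j_n$. Exchangeability and inclusion--exclusion give
\begin{equation}\label{eq:mobius}
\prod_{j<n}(1-j\eps)\ \bE\bigotimes_{i=1}^nh_i(X^i_t)=\sum_{\pi\in\Pi_n}c_\pi\,\eps^{n-|\pi|}\,\bE\bigotimes_{I\in\pi}\int\bigotimes_{i\in I}h_i(x)\,\mu^N_t(dx),
\end{equation}
where $c_\pi=\prod_{I\in\pi}(-1)^{|I|-1}(|I|-1)!$ and $h_i$ always occupies the $i$-th variable.

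Take $h_i(x)=\delta_x-m$. A singleton block gives the factor $\eta$, and any other block gives a factor affine in $\eta$. A partition with $n-j$ blocks has at least $n-2j$ singletons. So the right side of \eqref{eq:mobius} is $V_n$ plus finitely many terms $\eps^jAV_r$, with $j\ge1$, $n-2j\le r<n$ and $A$ a bounded kernel. By \eqref{eq:V} and induction on $n$,
\begin{equation}\label{eq:VE}
\|E_n\|\le C_n\eps^{n/2},\qquad V_n=E_n+\sum_{j\ge1}\eps^j\sum_{r\le n}AE_r,
\end{equation}
where the sum is finite and the $A$ are bounded kernels.

\emph{Second step: the hierarchy.} Let $1\le n\le n_0+1$. By It\^o's formula and the independence of the $W^i$,
\[
\partial_tE_n=\Delta E_n-\sum_{i=1}^n\Div_{x_i}G_{n,i},\quad E_n(0)=0,\qquad
G_{n,1}:=\bE\Big[\big(v(\mu^N_t)(X^1_t)\,\delta_{X^1_t}-J(m)\big)\otimes\eta_2\otimes\dots\otimes\eta_n\Big],
\]
where $G_{n,i}$ is obtained from $G_{n,1}$ by exchanging variables. By \eqref{eq:onestep} and the Markov property, $\|G_{n,i}\|\le C\hat t^{-a}$. Duhamel's formula on $[t-h,t]$, with $h\le\hat t/2$, gives
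\[
|E_n(t)|_*\le Ch^{-a}\eps^{n/2}+Ch^{\frac12-a}\hat t^{-a}.
\]
Choosing $h=\hat t\eps^n$ yields
\begin{equation}\label{eq:Estar}
\sup_{t\in\cT}\|E_n(t)\|_{(t)}\le C\eps^{n(\frac12-a)}.
\end{equation}
In particular, $E_{n_0+1}$ is $O(\eps^k)$ in this norm.

\emph{Third step: closing the hierarchy.} We claim that for $1\le n\le n_0$,
\begin{equation}\label{eq:closed}
G_{n,i}=L^{(i)}_tE_n+\sum_{n<r\le n_0}AE_r+\sum_{j=1}^{k-1}\eps^j\sum_{0\le r\le n_0}AE_r+O(\eps^k\hat t^{-a}),
\end{equation}
where the $A$ are admissible uniformly on $\cT$ and the remainder is measured in $\|\cdot\|$. We take $i=1$ and treat $b$ and $K$ separately.

For the part containing $b$, use \eqref{eq:mobius} with $h_1(x)=b(x,\mu^N_t)\delta_x-b(\cdot,m)m$ and $h_i(x)=\delta_x-m$ for $i\ge2$. Replace $b(x,\cdot)$ by its Taylor polynomial of degree $2k-1$ at $m$, and call the remainder $\varrho(x,\cdot)$. Tested against a Borel function bounded by $1$, the error in the term indexed by $\pi$ is $\bE F(\mu^N_t)$, where
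\[
F(\rho)=\int\varrho(x_1,\rho)\cdot g(x_1,\dots,x_{|\pi|})\,\rho^{\otimes|\pi|}(dx),\qquad\|g\|_\infty\le2^{n-1}.
\]
By the Leibniz rule, $F$ is $2k$-flat at $m$ and $[F]_{2k}\le C$. So the error is $O(\eps^k)$, by Proposition \ref{prop:flat}.

After the replacement, each term is a polynomial in $\eta$, and its expectation is a finite sum $\sum_rAV_r$ with bounded kernels. The only term without a factor $\eps$ comes from the partition into singletons. It is the expectation of
\[
\Big(b(\cdot,m)\eta+\big(Db(\cdot,m)\eta\big)m+\text{terms of degree at least $2$ in }\eta\Big)\otimes\eta^{\otimes(n-1)} .
\]
Discard the $V_r$ with $r>n_0$, using \eqref{eq:V}. Convert the others by \eqref{eq:VE}, and expand $\prod_{j<n}(1-j\eps)^{-1}$ in powers of $\eps$. This gives the part of \eqref{eq:closed} containing $b$.

The part of $G_{n,1}$ containing $K$ is
\[
\eps\sum_{j=2}^N\bE\big[K(X^1_t-X^j_t)\,\delta_{X^1_t}\otimes\eta_2\otimes\dots\otimes\eta_n\big]-\big((K*m)m\big)\otimes E_{n-1}.
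\]
The terms with $j>n$ have total weight $1-n\eps$. Write $\delta_{X^1_t}=m+\eta_1$, $\delta_{X^j_t}=m+\eta_j$ and $x'=(x_2,\dots,x_n)$. Each of these expectations then has density
\[
(K*m)(x_1)\big(m(x_1)E_{n-1}(x')+E_n(x_1,x')\big)+\int K(x_1-y)\big(m(x_1)E_n(y,x')+E_{n+1}(x_1,x',y)\big)\,dy .
\]
At order $\eps^0$, the term with $E_{n-1}$ cancels. The two terms with $E_n$ form the part of $L^{(1)}_tE_n$ containing $K$, because $E_n$ integrates to zero in each variable. For $n\ge2$ and $j=2$, the expectation equals $w-m(x_2)\int w\,dx_2$, where
\[
w=K(x_1-x_2)\,\bE\big[(m+\eta_1)\otimes(m+\eta_2)\otimes\eta_3\otimes\dots\otimes\eta_n\big]
\]
is linear in $E_n,E_{n-1},E_{n-2}$. The terms with $3\le j\le n$ are the same up to a permutation. All these linear maps are admissible, by H\"older's inequality, the definition of $|\cdot|_*$ and $\|m\|_{L^{p'}}\le C\hat t^{-a}$. By \eqref{eq:Estar}, the term with $E_{n_0+1}$ and any term with a factor $\eps^k$ belong to the remainder. This proves \eqref{eq:closed}.

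\emph{Fourth step: solving the system.} Let $\mathbf E=(E_1,\dots,E_{n_0})$, with the norm $\max_n\sup_{t\in\cT}\|E_n(t)\|_{(t)}$. By \eqref{eq:closed} and Lemma \ref{lem:tensor},
\[
\mathbf E=\cA_0\mathbf E+\sum_{j=1}^{k-1}\eps^j(\cA_j\mathbf E+\mathbf c_j)+O(\eps^k).
\]
Here the operators $\cA_j$ and the vectors $\mathbf c_j$ (which come from $E_0$) are bounded uniformly in $\mu$ and do not depend on $N$. The $n$-th component of $\cA_0\mathbf E$ involves only the $E_r$ with $r>n$, so $\cA_0$ is nilpotent and $\mathrm{Id}-\cA_0$ has a bounded inverse. For small $\eps$, a Neumann series gives
\[
\mathbf E=\sum_{j=1}^{k-1}\eps^j\mathbf e_j+O(\eps^k),
\]
with bounded coefficients $\mathbf e_j$ independent of $N$. The law of $(X^1_t,\dots,X^n_t)$ is $\bE\bigotimes_{i\le n}(m+\eta_i)$, so its expansion follows on taking $n_0\ge n$. By \eqref{eq:VE}, each $V_n$ with $1\le n\le n_0$ has an expansion of the same form in total variation. Finally, Proposition \ref{prop:flat} applied to the Taylor remainder of $\Phi$ gives
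\[
\bE\,\Phi(\mu^N_t)=\Phi(m)+\sum_{n=1}^{2k-1}\frac1{n!}\Big\langle\frac{\delta^n\Phi}{\delta m^n}(m,\cdot),V_n\Big\rangle+O\big(\eps^k[\Phi]_{2k}\big).
\]
This proves \eqref{eq:expansion}.\qed

\subsection{Proof of Theorem \ref{thm:chaos}(iii)}

\emph{First step: global attraction.} Fix $N$. The inverse of the Girsanov density has bounded mean. By the Cauchy--Schwarz inequality, the time-one transition probability of \eqref{eq:particles} from any point to a Borel set $S$ is therefore at least $c_N\mathrm{Leb}(S)^2$, with $c_N>0$. Either $S$ or its complement has measure at least $\frac12$. So the probabilities of $S$ from two starting points differ by at most $1-c_N/4$. By Dobrushin's contraction criterion, the law of the system converges to a unique invariant law. Let $\nu_N$ be its first marginal.

By hypothesis, $\limsup_{t\to\infty}|\langle f,m(t,\mu)-\nu_N\rangle|=O(1/N)$ for each $\mu$ and each continuous $f$. If $\nu$ is a weak limit point of $(\nu_N)$, it follows that $m(t,\mu)\to\nu$ for every $\mu$. The measure $\nu$ is stationary, and it charges every nonempty open set, by Girsanov's theorem.

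\emph{Second step: an eigenfunction.} Suppose that $\lambda_*\le0$. Take $\mu=\nu$, so that $L=L_t$ does not depend on $t$ and is bounded. Let $R_t=R_t(\nu)$ act on the complexification of $L^1\cap\cM_0$, whose dual is $L^\infty$ modulo constants. We have
\begin{equation}\label{eq:Rt}
R_t=P_t-\int_0^t\Div P_{t-s}LR_s\,ds,
\end{equation}
so this semigroup is strongly continuous. It is compact for $t>0$, by Proposition \ref{prop:mI}(ii). Since $R_1(\nu)$ maps $\cM_0$ into $L^1$, the spectral radius of $R_1$ is $e^{-\lambda_*}\ge1$. So $R_1^*$ has an eigenvalue of modulus at least $1$, with a finite dimensional eigenspace. On this space $R_t^*$ is a continuous semigroup of matrices. Hence there are a nonconstant $f$ and $\zeta\in\mathbb C$ with $\mathrm{Re}\,\zeta\ge0$ such that $R^*_tf=e^{\zeta t}f$ modulo constants.

For large $\gamma$, put $G=(\gamma-\Delta)^{-1}$ and $\hat R=\int_0^\infty e^{-\gamma t}R_t\,dt$. By \eqref{eq:Rt}, $\hat R=G-\Div GL\hat R$, and $\|\Div GL\|\le C\gamma^{-1/2}<1$. Thus $\hat R^*=G(\mathrm{Id}-L^*\nabla G)^{-1}$. Since $\hat R^*f=f/(\gamma-\zeta)$, we get $f=Gh$ with $h\in L^\infty$ and $h-L^*\nabla f=(\gamma-\zeta)f$, modulo constants. In other words,
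\[
f\in C^1,\qquad\Delta f\in L^\infty,\qquad\Delta f+L^*\nabla f=\zeta f+\text{const}\quad\text{a.e.}
\]
We normalise $\langle f,\nu\rangle=0$.

\emph{Third step: growth of the variance.} Let $\xi_t=\sqrt N\langle f,\mu^N_t\rangle$. The hypothesis, applied to the real and imaginary parts of $f$, gives $\sup_{N,t}\bE|\xi_t|^2<\infty$. The particles have densities, so It\^o's formula for $P_sf$ passes to the limit as $s\downarrow0$. Using also the stationarity of $\nu$, we obtain
\[
d\xi_t=\zeta\xi_t\,dt+\sqrt N\,\Gamma_t\,dt+\sqrt{2/N}\sum_i\nabla f(X^i_t)\cdot dW^i_t,\qquad\Gamma_t:=\big\langle\nabla f,\,J(\mu^N_t)-J(\nu)-L(\mu^N_t-\nu)\big\rangle .
\]

We claim that $\sqrt N\int_0^T|\Gamma_t|\,dt\to0$ in $\bP$-probability, for each $T$. Under $\bQ$, the positions at each time are i.i.d.\ with law $\nu$. The part of $\Gamma_t$ containing $b$ is a functional of $\mu^N_t$ that is $2$-flat at $\nu$. The part containing $K$ is $N^{-2}\sum_{i,j}\phi(X^i_t,X^j_t)$, where $\phi$ is $\nabla f(x)\cdot K(x-y)$ centred in both variables. Its diagonal terms are bounded. Its off-diagonal terms are bounded in $L^2(\bQ)$, and orthogonal for different pairs $\{i,j\}$. With Lemma \ref{lem:sample}, this gives $\bE_\bQ|\Gamma_t|\le C/N$, so the claim holds under $\bQ$.

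Let $\mathcal H_t=\frac14\bE\sum_i\int_0^t|\beta^i_s|^2ds<\infty$ be the relative entropy of $\bP$ with respect to $\bQ$ on $[0,t]$. We use the entropy inequality $\bE H\le\mathcal H_{t}+\log\bE_\bQ e^H$, valid for functions $H$ of the paths on $[0,t]$. With \eqref{eq:exp} and the stationarity of $\bQ$, it gives $12(\mathcal H_{t+\tau}-\mathcal H_t)\le\mathcal H_{t+\tau}+\log2$. Hence $\sup_N\mathcal H_T<\infty$. By the same inequality, events on $[0,T]$ whose $\bQ$-probability tends to zero have $\bP$-probability tending to zero. The claim follows.

Consequently $\xi_T-\Xi_T\to0$ in probability, where
\[
\Xi_T:=e^{\zeta T}\xi_0+\sqrt{2/N}\sum_i\int_0^Te^{\zeta(T-t)}\nabla f(X^i_t)\cdot dW^i_t .
\]
The fourth moment of $\Xi_T$ is bounded in $N$, so $|\Xi_T|^2$ is uniformly integrable. Since $\mathrm{Re}\,\zeta\ge0$,
\[
\liminf_N\bE|\xi_T|^2\ge\liminf_N\bE|\Xi_T|^2\ge\lim_N2\int_0^T\bE\langle|\nabla f|^2,\mu^N_t\rangle\,dt=2T\langle|\nabla f|^2,\nu\rangle .
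\]
We have $\langle|\nabla f|^2,\nu\rangle>0$, because $f$ is $C^1$ and not constant. Letting $T\to\infty$ contradicts the bound on $\bE|\xi_t|^2$. Hence $\lambda_*>0$, and \Stab{} holds.\qed

\end{document}
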